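\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The Sofic Systems That Come from Tiling the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coven, Geller, Silberger and Thurston attached a sofic system to each finite collection of prototiles in the integers, and proved that every shift of finite type arises in this way up to powers of the shift. We determine exactly which systems arise up to powers. They are those with a power conjugate to a \emph{switch shift}, a sofic system whose memory is a set of on--off switches subject to exact cover constraints. We give an algorithm that decides whether a sofic system has this property and, if it does, produces the prototiles. Among irreducible sofic systems, the class contains the near Markov shifts and is strictly contained in the shifts of almost finite type.
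\end{abstract}

\maketitle

\section{Introduction}

Our reference for symbolic dynamics is Lind and Marcus \cite{LM}. If $Y$ is a shift space with shift $\sigma$, then $Y^{(n)}$ denotes the system $\sigma^n:Y\to Y$, viewed as a shift space whose letters are $n$-words.

A \emph{prototile} is a finite set of integers with least element $0$, and its translates are \emph{tiles}. Fix a finite set $\PP$ of prototiles. A partition of $\Z$ into tiles colors each integer by the prototile of the tile that contains it. The resulting colorings form a shift space $T(\PP)$, called a \emph{tiling system}. We say that a shift space $Y$ is a \emph{tiling system up to powers} if some tiling system is a disjoint union of closed sets $T_0,\dots,T_{m-1}$, cyclically permuted by $\sigma$, with $\sigma^m:T_0\to T_0$ topologically conjugate to $Y^{(m)}$.

These notions are due to Coven, Geller, Silberger and Thurston \cite{CGST}. They proved that tiling systems are sofic and that shifts of finite type are tiling systems up to powers. The second result was extended to higher dimensions in \cite{CJJM}. A single prototile gives only periodic tilings \cite{N}, and the question in that case is whether it tiles at all; see \cite{CM} and the recent preprint \cite{P}. With several prototiles, the results of \cite{CGST} place the tiling systems up to powers somewhere between finite type and sofic. We identify this class.

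A \emph{switchboard} has a finite set $V$ of \emph{switches}, a family of nonempty subsets of $V$ called \emph{clauses}, and a finite alphabet. A \emph{state} is a function $g:V\to\{0,1\}$ with $\sum_{v\in C}g(v)=1$ for every clause $C$. Each letter has an \emph{action} $(D,\alpha,\beta)$, where $D\subset V$ and $\alpha,\beta:D\to\{0,1\}$. The letter \emph{touches} the switches in $D$, and it labels an edge from the state $g$ to the state $g'$ when
\[
g|_D=\alpha,\qquad g'|_D=\beta,\qquad g=g'\ \text{ off } D .
\]
The label sequences of the bi-infinite paths in this graph form a \emph{switch shift}. Informally, a letter cannot consult a switch without disclosing its position.

\begin{main}
For a nonempty shift space $Y$ the following are equivalent.
\begin{enumerate}
\item $Y$ is a tiling system up to powers.
\item Some $Y^{(n)}$ is topologically conjugate to a switch shift.
\item $Y$ is sofic and the $3$-block presentation of $Y^{(n_0)}$ is a switch shift, where $n_0$ is the integer computed from a presentation of $Y$ in Section~4.
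\end{enumerate}
There is an algorithm that decides whether a given sofic system satisfies these conditions and, if it does, produces the prototiles.
\end{main}

For irreducible sofic $Y$, let $\pi:X\to Y$ be the Fischer cover, that is, the minimal right-resolving presentation. Let $Y_k$ be the set of points with exactly $k$ preimages. Recall that $Y$ is of \emph{almost finite type} if $\pi$ is left-closing \cite{BKM}, and \emph{near Markov} if $\bigcup_{k\ge2}Y_k$ is finite \cite{BK}.

\begin{cor}
Let $Y$ be an irreducible sofic system.
\begin{enumerate}
\item[(a)] If $Y$ is a tiling system up to powers, then it is of almost finite type.
\item[(b)] Suppose that $Y_k$ is closed for every $k\ge2$. Then $Y$ is a tiling system up to powers if and only if, for some $n$, each $\pi^{-1}(Y_k)$ with $k\ge2$ is a disjoint union of $k$ closed $\sigma^n$-invariant sets, each mapped bijectively onto $Y_k$. In particular, near Markov shifts are tiling systems up to powers.
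\end{enumerate}
\end{cor}

Part (b) covers the shifts of point extension type studied in \cite{BCE}. Section~5 shows three different ways in which the converse of (a) fails.

The main step is to store the state of an arbitrary switchboard in the placement of one prototile, so that the coloring shows only the switches being touched. Several ingredients are borrowed. The racks, the barbells and the counting by factorials come from \cite{CGST}. The encoding of clauses by triangle decompositions follows Holyer \cite{H} and Colbourn \cite{C}. Imposing several tiling equations through the rows of one tile is a device of Greenfeld and Tao \cite{GT}. Switchboards are a variant of elementary Petri nets, and our regions are adapted from those of Ehrenfeucht and Rozenberg \cite{ER}. The use of idempotents in Section~4 is modeled on the delay theorems of finite semigroup theory \cite{S}.

\begin{remark}
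The classification is up to powers, as is the realization theorem of \cite{CGST}. Without powers, points of small period impose further restrictions \cite[\S2]{CGST}, which we do not treat. We make no claim that the algorithm is efficient.
\end{remark}

\section{Tiling systems have powers that are switch shifts}

We begin with three switchboards.

\smallskip\noindent
(1) Given a directed graph, take its vertices as switches, forming a single clause. Each edge touches every switch. It requires its initial vertex to be on beforehand and its terminal vertex to be on afterwards. Thus every edge shift is a switch shift.

\smallskip\noindent
(2) Take one switch and no clauses. The letter $+1$ turns it from off to on, $-1$ turns it from on to off, and $0$ touches nothing. We get the sequences whose nonzero entries alternate in sign.

\smallskip\noindent
(3) Color $\{0\}$ red and $\{0,1\}$ blue, so that the tiling system is the even shift. Its second power is a switch shift with one switch, which tells whether a blue tile straddles the boundary between two $2$-words. The letters $RR$, $RB$, $BR$ act by $0\to0$, $0\to1$, $1\to0$, and $BB$ touches nothing.

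\begin{lemma}\label{words}
Let $W$ be a switch shift, let $\mathcal D$ be a set of $k$-words over a finite alphabet, and let $\phi$ map $\mathcal D$ to nonempty words over the alphabet of $W$. Let $Y$ consist of the sequences whose successive $k$-words $d_i$ lie in $\mathcal D$ and satisfy $\cdots\phi(d_{-1})\phi(d_0)\phi(d_1)\cdots\in W$. Then the $k$-block presentation of $Y$ is a switch shift. When $k=1$, and in particular for the powers of $W$, the switches and clauses of $W$ suffice.
\end{lemma}

\begin{proof}
We first show that a word acts like a single letter. Suppose that $z$ labels a path $h_0,\dots,h_\ell$. Let $D$ be the set of switches touched by the letters of $z$, and put $\alpha=h_0|_D$ and $\beta=h_\ell|_D$. These are the values prescribed at the first and last touch of each switch, so the ends of every path labeled $z$ are related by $(D,\alpha,\beta)$. Conversely, let $g,g'$ be states so related. Then $g-h_0$ is supported off $D$, where the $h_i$ all agree. Hence the functions $h_i+g-h_0$ are states, and they form a path labeled $z$ from $g$ to $g'$.

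Give $d\in\mathcal D$ the action of $\phi(d)$, and discard $d$ if $\phi(d)$ labels no path. If $k\ge2$, add a switch for each $(k-1)$-word, belonging to no clause. The letter $d$ touches all of these. Beforehand only its prefix is on, and afterwards only its suffix is on. These \emph{overlap switches} force consecutive letters to overlap correctly and impose no other condition.
\end{proof}

Let $\pi:X\to Y$ be a factor map of shift spaces. A continuous integer-valued function on $X$ is \emph{visible} if it is constant on every fiber of $\pi$. By compactness it then depends on finitely many coordinates of $\pi(x)$. A \emph{region} is a continuous $f:X\to\{0,1\}$ for which $f\circ\sigma-f$ is visible.

Suppose we are given finitely many regions $f_v$, $v\in V$, and some clauses $C\subset V$, each satisfying $\sum_{v\in C}f_v=1$. Let $k\ge1$ be so large that $\pi(x)_{[-k,k]}$ determines every $f_v(\sigma x)-f_v(x)$. A \emph{$k$-trial} is a pair $(y,g)$, where $y$ is a sequence whose $(2k+1)$-words occur in $Y$ and $g=(g_i)$ is a sequence of states, such that for each $i$ and $v$ there is an $x\in X$ with
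\begin{equation}\label{trial}
\pi(x)_{[-k,k]}=y_{[i-k,i+k]},\qquad f_v(x)=g_i(v),\qquad f_v(\sigma x)=g_{i+1}(v).
\end{equation}
The point $x$ may depend on both $i$ and $v$.

\begin{lemma}\label{trials}
If $y\in Y$ for every $k$-trial $(y,g)$, then $Y$ is conjugate to a switch shift.
\end{lemma}

\begin{proof}
Use the $(2k+1)$-words $w$ of $Y$ as letters. As $x$ ranges over the points with $\pi(x)_{[-k,k]}=w$, the pairs $(f_v(x),f_v(\sigma x))$ all have the same difference. So either there is only one pair, and we let $w$ touch $v$ with these values, or the pairs are $(0,0)$ and $(1,1)$, and we let $w$ leave $v$ untouched. Add overlap switches. The bi-infinite paths of this board are exactly the $k$-trials. Every $x\in X$ gives a trial over $\pi(x)$, so the switch shift is the $(2k+1)$-block presentation of $Y$.
\end{proof}

\begin{thmA}
If $Y$ is a tiling system up to powers, then some power of $Y$ is conjugate to a switch shift.
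\end{thmA}

\begin{proof}
Let $T(\PP)=T_0\cup\dots\cup T_{m-1}$ be as in the definition. For $P\in\PP$, consider the sequences $d:\Z\to\{-1,0,1\}$ with
\begin{equation}\label{rec}
\sum_{p\in P}d(t-p)=0\qquad\text{for all }t .
\end{equation}
We argue as in \cite{N}. Any $\max P$ consecutive values determine $d$, so there are finitely many such sequences. The shift permutes them, so they are periodic. Choose a multiple $N$ of $m$ and of all these periods, with $N>\max P$ for every $P\in\PP$.

Let $f_{P,t}$ be the function on tilings that indicates whether $P+t$ is a tile. Let $X$ be the space of tilings whose coloring lies in $T_0$, coded by these indicators, and let $\pi:X\to T_0$ be the coloring map. Regard both spaces as shift spaces under $\sigma^N$. If $\pi(x)=\pi(x')$, then $d(t)=f_{P,t}(x)-f_{P,t}(x')$ satisfies \eqref{rec} and so has period $N$. Hence $f_{P,t+N}-f_{P,t}$ is visible, which says that $f_{P,t}$ is a region.

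For $0\le t<N$ and $\epsilon,\eta\in\{0,1\}$, let $f^{\epsilon\eta}_{P,t}$ indicate that $(f_{P,t-N},f_{P,t})=(\epsilon,\eta)$, and let $e_{P,t}$ indicate that $t$ does not have color $P$. The functions $e_{P,t}$, $f^{01}_{P,t}$, $f^{10}_{P,t}$ are visible. Therefore $f^{11}_{P,t}=f_{P,t}-f^{01}_{P,t}$ and $f^{00}_{P,t}=1-f_{P,t}-f^{10}_{P,t}$ are regions. Take a switch for each of these five functions, for every $P$ and $t$. The clauses are given by the identities $\sum_{\epsilon,\eta}f^{\epsilon\eta}_{P,t}=1$ and
\begin{equation}\label{cover}
e_{P,t}+\sum_{p\in P,\ p\le t}\bigl(f^{01}_{P,t-p}+f^{11}_{P,t-p}\bigr)
+\sum_{p\in P,\ p>t}\bigl(f^{10}_{P,t-p+N}+f^{11}_{P,t-p+N}\bigr)=1 .
\end{equation}

Let $(y,g)$ be a $k$-trial, with $k$ large. Fix $P$ and $t$, and write $g_i^{\epsilon\eta}$ for the value in $g_i$ of the switch $f^{\epsilon\eta}_{P,t}$. Take the tiling $x$ that \eqref{trial} provides for the switch $f^{11}_{P,t}$ at time $i$. The same $x$ satisfies \eqref{trial} for all the visible switches. Hence
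\[
g_i^{01}+g_i^{11}=f_{P,t}(x)=g_{i+1}^{10}+g_{i+1}^{11}.
\]
Lay down the tile $P+t+iN$ whenever this number is $1$. Clause \eqref{cover} for the state $g_i$ now says that the translates of $P$ we have laid down cover $t+iN$ once if $y$ gives it color $P$, and not at all otherwise. So $y\in T(\PP)$. Since $T_0$ is closed and open in $T(\PP)$, and $y$ agrees with a point of $T_0$ on a long central block, $y\in T_0$. By Lemma~\ref{trials}, $Y^{(N)}$ is conjugate to a switch shift.
\end{proof}

\section{Switch shifts come from tilings}

Fix a set $V$ of switches and a family of clauses. By adding an unused switch we may assume $V\ne\emptyset$. We first turn states into partitions of a graph into triangles, and then turn these into tilings of a three-row strip by one tile.

\begin{lemma}\label{graph}
There is a finite tripartite graph $\Gamma$, with a \emph{type} $(v,\epsilon)\in V\times\{0,1\}$ assigned to each of its triangles, such that every type occurs and the partitions of the edge set into triangles are exactly the sets
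\[
\Delta(g)=\{\text{triangles of type }(v,g(v))\text{ for some }v\in V\},\qquad g\text{ a state}.
\]
\end{lemma}

\begin{proof}
Start with the graph on $(\Z/L\Z)^2$, for $L$ a large multiple of $3$, in which $z$ is joined to $z\pm(1,0)$, $z\pm(0,1)$ and $z\pm(1,1)$. The coordinate sum modulo $3$ divides this torus into three parts. Its triangles are the \emph{lower} ones $z+\{(0,0),(1,0),(1,1)\}$ and the \emph{upper} ones $z+\{(0,0),(0,1),(1,1)\}$. Every edge lies in one of each.

Deleting the three edges of the lower triangle at $z$ destroys it and its three upper neighbors. This leaves a hole bounded by the chordless hexagon
\[
z,\quad z+(0,-1),\quad z+(1,0),\quad z+(2,1),\quad z+(1,1),\quad z+(0,1),
\]
which we call a \emph{port}. Each edge of a port lies in just one surviving triangle, a lower one.

Take a torus for each $v\in V$, and cut in it one port for each clause containing $v$, with the ports far apart. Every edge outside the ports still lies in one lower and one upper triangle. Any two surviving triangles of a torus are joined by a chain of triangles sharing such edges, since a chain can be diverted along the ring of triangles around a port. For each clause, identify its ports in the various tori with a single hexagon, respecting the three parts. The result is $\Gamma$.

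The gluing creates no triangles. Indeed, the only edges between port vertices are hexagon edges, so a triangle has a vertex $z$ outside the ports. Its other two vertices are neighbors of $z$ in the torus of $z$. If one of them is outside the ports, the third edge belongs to that torus. If not, they lie in the same port, and the third edge is an edge of that port.

Give the lower triangles in the torus of $v$ the type $(v,1)$, and the upper ones the type $(v,0)$. By the chain property, a set of triangles covers each edge outside the ports exactly once if and only if it is $\Delta(g)$ for some $g:V\to\{0,1\}$. It then covers each edge in the port of the clause $C$ exactly $\sum_{v\in C}g(v)$ times.
\end{proof}

Choose distinct primes $p_1,p_2,p_3$ larger than the number of vertices of $\Gamma$, and put
\[
N=p_1p_2p_3,\qquad N_j=N/p_j,\qquad M=3N .
\]
Identify the vertices in the $j$th part with distinct residues modulo $p_j$. By the Chinese remainder theorem, an edge missing the $j$th part becomes a residue class modulo $N_j$. A triangle becomes a residue class modulo $N$, the intersection of its three edges. In the strip $\Z\times\{1,2,3\}$, on which $\Z$ acts by translating the first coordinate, let
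\begin{align*}
E&=\{(t,j): t\text{ belongs to an edge missing the $j$th part}\},\\
K&=\{(lN_j,j): 0\le l<p_j,\ 1\le j\le3\}.
\end{align*}
For $F:\Z\to\Z$ put $(K*F)(t,j)=\sum_{0\le l<p_j}F(t-lN_j)$. A set $B$ is tiled by translates of $K$ exactly when $K*F=1_B$ for some $F:\Z\to\{0,1\}$. For $D\subset V$ and $\alpha:D\to\{0,1\}$, let $F_\alpha$ be the indicator of the union of the triangles of the types $(v,\alpha(v))$, $v\in D$. We use two facts.

\begin{itemize}
\item[(i)] The value $(K*F)(t,j)$ involves $F$ only on $(t-N,t]$, and it determines $F(t)$ from the other values of $F$ there.
\item[(ii)] If $F:\Z\to\{0,1\}$ has period $N$, then $K*F=1_E$ if and only if $F=F_g$ for a state $g$.
\end{itemize}
For (ii), note that $(K*F)(t,j)$ counts the classes modulo $N$ inside $t+N_j\Z$ on which $F=1$. So the equation says that all the classes on which $F=1$ are triangles and that they partition the edges. Now apply Lemma~\ref{graph}.

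Call an action $\tau=(D,\alpha,\beta)$ \emph{possible} if it leads from some state $g$ to some state $g'$. For such an action put
\[
\rho_\tau=-F_\alpha\,1_{[N,\infty)}+F_\beta\,1_{[2N,\infty)} .
\]
The function $F_g+\rho_\tau$ equals $F_g$ on $(-\infty,N)$, equals $F_g-F_\alpha=F_{g'}-F_\beta$ on $[N,2N)$, and equals $F_{g'}$ on $[2N,\infty)$. On any $N$ consecutive integers it therefore lies between $0$ and one of $F_g,F_{g'}$. By (i) and (ii),
\[
K*(F_g+\rho_\tau)=1_E+K*\rho_\tau
\]
is the indicator of a set that agrees with $E$ for $t<N$ and for $t\ge3N$. The right side shows that this set depends only on $\tau$, and not on $g$. This is how the untouched switches stay hidden. Let $B_\tau$ be the part of the set with $0\le t<M$. By (i), $B_\tau$ determines $\rho_\tau$, and so it determines $\tau$, because every type occurs.

\begin{lemma}\label{strip}
Let $(\tau_i)_{i\in\Z}$ be possible actions. The set $B=\bigcup_i(B_{\tau_i}+iM)$ can be tiled by translates of $K$ if and only if there are states $g_i$ such that $\tau_i$ leads from $g_i$ to $g_{i+1}$ for every $i$.
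\end{lemma}

\begin{proof}
Given the states, put $F(iM+t)=F_{g_i}(t)+\rho_{\tau_i}(t)$ for $0\le t<M$. This takes values in $\{0,1\}$. The formula also holds for $-N\le t<0$, so $K*F=1_B$ by (i).

Conversely, let $K*F=1_B$ with $F:\Z\to\{0,1\}$. Let $F'$ be the extension of $F|_{[0,N)}$ with period $N$. For $N-N_j\le t<N$ we have $(K*F')(t,j)=(K*F)(t,j)=1_E(t,j)$. The first and last of these have period $N_j$ in $t$, so $K*F'=1_E$. Thus $F'=F_{g_0}$ for a state $g_0$. In the same way, for every $i$ there is a state $g_i$ with $F=F_{g_i}$ on $[iM,iM+N)$.

Write $\tau_0=(D,\alpha,\beta)$. For $0\le t<4N$ we have
\[
K*F=1_E+K*\rho_{\tau_0}=K*(F_{g_0}+\rho_{\tau_0}).
\]
Since $F$ and $F_{g_0}+\rho_{\tau_0}$ agree on $[0,N)$, they agree on $[0,4N)$ by (i). On $[N,2N)$ this gives $F_{g_0}\ge F_\alpha$, so $g_0|_D=\alpha$. On $[3N,4N)$ it gives $F_{g_1}=F_{g_0}-F_\alpha+F_\beta$. So $\tau_0$ leads from $g_0$ to $g_1$. The same argument applies to every $\tau_i$.
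\end{proof}

\begin{thmB}
If $Y$ is nonempty and $Y^{(n)}$ is conjugate to a switch shift, then $Y$ is a tiling system up to powers. With $N$ as above, any sufficiently large multiple of $300Nn$ can serve as $m$.
\end{thmB}

\begin{proof}
Let $s$ be a large multiple of $n$, and put $q=100s$ and $m=qM$. By Lemma~\ref{words}, $Y^{(m)}$ is conjugate to a switch shift $W$ with the same switches and clauses, in which every letter has a possible action. The number of letters grows at most exponentially with $s$, so we may assume that it is less than $(s+1)!$. Write the number of letters with action $\tau$ as
\[
\sum_{k=1}^s c_k(\tau)\,k!,\qquad 0\le c_k(\tau)\le k .
\]

Put $e_1=10s$, $e_2=20s+1$ and $e_3=40s$. The three cyclic spacings of these residues modulo $q$ are different, so no nonzero translation of $\Z/q\Z$ preserves $\{e_1,e_2,e_3\}$. For a subset $U$ of the strip, let
\[
\widehat U=\bigcup_{(t,j)\in U}\{qt+e_j,\ qt+e_j+1\}.
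\]
There are three kinds of prototiles.
\begin{itemize}
\item The \emph{comb} is $\widehat K-e_1$.
\item The \emph{barbells} are the sets $\{0,1,d,d+1\}$ with $d$ odd and $5\le d\le4s+1$.
\item For each possible $\tau$, each $1\le k\le s$ and each $0\le l<c_k(\tau)$, there is a \emph{rack}
\[
\Bigl([0,m)\setminus\bigl(\{2\}\cup\widehat{B_\tau}\cup H_{k,l}\bigr)\Bigr)\cup\{m+2\},
\]
where $H_{k,l}=60s+l+\bigl([0,2k)\cup[2k+3,4k+3)\bigr)$ is its \emph{counter}.
\end{itemize}
Counters lie in $[60s,66s)$. A rack therefore determines $k$, $l$ and $B_\tau$, so the listed racks are distinct. We find all tilings in three steps. A \emph{run} of a tile is a maximal interval in it, and a \emph{gap} is the interval between two consecutive runs. In a tiling, each gap is a disjoint union of runs of other tiles.

\smallskip
\emph{The racks start exactly at the points of one residue class modulo $m$.} All runs of the comb and the barbells have length $2$, and the first gap of each has odd length. An odd gap must contain an odd run, which belongs to a rack. So racks occur arbitrarily far to the right. A rack starting at $t$ has the gap $\{t+2\}$. The only runs of length $1$ are the last points of racks, so another rack starts at $t-m$, then at $t-2m$, and so on. Each rack has at least $m-6M-4s>m/2$ points, so there is no room for two such chains in different residue classes. This proves the claim. After a translation, the racks start at the points $im$. Let $\tau_i$ be their actions and let $B$ be as in Lemma~\ref{strip}. What remains to be covered is $\widehat B$ together with the counters.

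\smallskip
\emph{Combs fill $\widehat B$ and barbells fill the counters.} Counters and $\widehat B$ occupy different residues modulo $q$, and two points of counters that are congruent modulo $q$ are congruent modulo $m$. Each point of a comb is at distance $qN_j<m$, for some $j$, from another of its points. So a comb cannot meet a counter. If $\widehat K+t\subset\widehat B$, then $t$ preserves $\{e_1,e_2,e_3\}$ modulo $q$, so $q$ divides $t$. A barbell is too short to join a run of $\widehat B$ to any other uncovered point, or to join two counters. So each barbell lies in one counter. By Lemma~\ref{strip}, $\widehat B$ can be filled exactly when the $\tau_i$ are the actions along a bi-infinite path of states.

\smallskip
\emph{The counter $H_{k,l}$ has exactly $k!$ fillings.} Each of its two intervals must be divided into $k$ consecutive pairs. Since $d$ is odd, a barbell takes one pair from each interval. The distances between such pairs are odd numbers from $5$ to $4k+1$, so every matching of the left pairs with the right pairs is available. The colors in the left interval determine the matching.

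\smallskip
Call a rack together with a filling of its counter a \emph{loaded rack}. For each action there are as many loaded racks as letters of $W$. Identify the two sets, preserving actions. Let $T_0$ be the set of colorings of the tilings whose racks start on $m\Z$. We have shown that the sequences of loaded racks in these tilings are exactly the points of $W$. Such a sequence determines the coloring, because all of $\widehat B$ has one color however it is tiled. Conversely, the color of $im$ names the rack starting there, and the colors in its counter give the filling. Both rules are local, so $\sigma^m:T_0\to T_0$ is conjugate to $W$.

The tiling system is the union of the closed sets $\sigma^iT_0$, $0\le i<m$. To see that they are disjoint, suppose that $x$ and $\sigma^ix$ both lie in $T_0$. In both, the intervals with the color of the comb begin at exactly the residues $e_1,e_2,e_3$ modulo $q$, so $q\mid i$. In both, barbell colors occur, and only in $[60s,66s)+m\Z$. So $m\mid i$.
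\end{proof}

\section{The main theorem}

Condition (2) involves an unknown power, an unknown conjugacy and an unknown switchboard. We now bound all three.

Let $Y$ be sofic, presented by a labeled graph in which every vertex lies on a bi-infinite path. For a word $w$, let $\mu(w)$ be the relation consisting of the pairs of vertices joined by a path labeled $w$. Then $\mu$ is a homomorphism to a finite monoid, and $w$ occurs in $Y$ exactly when $\mu(w)\neq\emptyset$. Call a nonempty word $e$ \emph{idempotent} if $\mu(ee)=\mu(e)$. Every long enough word $w$ contains an idempotent subword: color each pair $i<j$ by $\mu(w_{[i,j)})$ and take a monochromatic triple, by Ramsey's theorem. Let $L$ be the least integer such that every $L$-word over the alphabet contains one, and put $n_0=L!$. This number can be found by a finite search.

\begin{lemma}\label{size}
A nonempty switch shift on $a$ letters is presented by a switchboard with at most $1+b\,2^{4^b}$ switches, where $b=5^a$.
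\end{lemma}

\begin{proof}
Take any board presenting it, and delete the letters that do not occur in the shift. The \emph{kind} of a switch records, for each letter, whether the letter touches it and with which pair of values. There are at most $b$ kinds.

Each letter labels at least one edge, so its action preserves the sum over every clause. Hence a sequence $y$ labels a path that is at the state $g$ at time $0$ if and only if each switch $v$ separately has a sequence of values that obeys the letters of $y$ and equals $g(v)$ at time $0$. This depends on $g$ only through the set of pairs $(\text{kind of }v,\ g(v))$, $v\in V$. There are at most $4^b$ such sets. So there is a collection $\Omega$ of at most $4^b$ states such that every point of the shift labels a path that is in $\Omega$ at time $0$.

Call two switches equivalent if they have the same kind and agree in every state of $\Omega$. There are at most $b\,2^{4^b}$ classes. Equivalent switches agree all along any path through $\Omega$, so the shift is unchanged if we keep only the states that are constant on classes. These are the states of a board with one switch for each class and one further untouched switch $v_0$. Its clauses are $\{v_0\}$ and, for each old clause $C$, the set of classes meeting $C$ exactly once, together with the sets $\{v_0,c\}$ for the classes $c$ meeting $C$ more than once.
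\end{proof}

\begin{main}
For a nonempty shift space $Y$ the following are equivalent.
\begin{enumerate}
\item $Y$ is a tiling system up to powers.
\item Some $Y^{(n)}$ is topologically conjugate to a switch shift.
\item $Y$ is sofic and the $3$-block presentation of $Y^{(n_0)}$ is a switch shift.
\end{enumerate}
There is an algorithm that decides whether a given sofic system satisfies these conditions and, if it does, produces the prototiles.
\end{main}

\begin{proof}
Theorems A and B show that (1) and (2) are equivalent, and (3) clearly implies (2).

Assume (2), and let $\theta:Y^{(n)}\to W$ be a conjugacy onto a switch shift. A shift space with a sofic power is sofic, so $n_0$ is defined. Let the block rules for $\theta$ and $\theta^{-1}$ have radius at most $r$. Choose a common multiple $n'$ of $n$ and $n_0$ with $n'\ge(4r+1)n$. Every $n_0$-word $w$ contains an idempotent subword of length at most $L$, and this length divides $n'-n_0$. By repeating that subword we obtain an $n'$-word $\kappa(w)$ with $\mu(\kappa(w))=\mu(w)$. For a sequence $y$ of $n_0$-words, let $\kappa(y)$ be the concatenation of their images, read in $n$-words. Since $\kappa$ preserves $\mu$,
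\[
y\in Y^{(n_0)}\iff\kappa(y)\in Y^{(n)} .
\]

Let $\mathcal D$ be the set of $3$-words of $Y^{(n_0)}$. If $w_1w_2w_3\in\mathcal D$, then $\kappa(w_1)\kappa(w_2)\kappa(w_3)$ occurs in $Y$. Let $\phi(w_1w_2w_3)$ be the word that the rule for $\theta$ writes over its middle third. Suppose that all $3$-words of $y$ lie in $\mathcal D$. Then every $(4r+1)$-word of $\kappa(y)$ occurs in $Y^{(n)}$. So the rule for $\theta$ can be applied to $\kappa(y)$, and the rule for $\theta^{-1}$ recovers $\kappa(y)$ from the result. That result is the concatenation of the words given by $\phi$. It lies in $W$ if and only if $\kappa(y)\in Y^{(n)}$, that is, if and only if $y\in Y^{(n_0)}$. Lemma~\ref{words} gives (3).

The algorithm computes $n_0$ and a labeled graph for the $3$-block presentation of $Y^{(n_0)}$. It compares this shift with each of the finitely many switch shifts on the same letters whose boards obey the bound of Lemma~\ref{size}. Equality of sofic systems is decidable \cite[\S3.4]{LM}, so this decides (3). If a board is found, the construction of Section~3 turns it into prototiles.
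\end{proof}

\section{Irreducible sofic systems}

In this section $Y$ is irreducible and sofic, and $\pi:X\to Y$ is its Fischer cover. We use the facts that the graph of $X$ is irreducible, right-resolving and follower-separated, and that it has a synchronizing word \cite[\S3.3]{LM}.

\begin{prop}
Let $\theta$ be a conjugacy from $Y^{(n)}$ onto a switch shift. There is a continuous map $\gamma$ from $X$ to the set of states such that $\theta(\pi x)_0$ labels an edge from $\gamma(x)$ to $\gamma(\sigma^nx)$ for every $x$. It is one-to-one on each fiber of $\pi$, and
\begin{equation}\label{diff}
\gamma(\sigma^nx)-\gamma(\sigma^nx')=\gamma(x)-\gamma(x')\qquad\text{whenever }\pi x=\pi x'.
\end{equation}
\end{prop}

\begin{proof}
The system $X^{(n)}$ is a finite disjoint union of irreducible shifts of finite type, and we define $\gamma$ on each of them. After a higher block recoding, the one at hand is the edge shift of an irreducible graph whose edges determine the letters of $\theta\pi$. Choose a periodic point $x^*$ that uses every edge, and a path of states $(g_i)$ labeled $\theta(\pi x^*)$.

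Suppose that $x^*$ is at the same vertex at times $i$ and $i'$. If no letter of $\theta(\pi x^*)$ touches the switch $v$, then $g_i(v)=g_{i'}(v)$. Otherwise $g_i(v)$ is the value left by the last touch before time $i$, and $g_{i'}(v)$ is the value required by the first touch from time $i'$ on. Joining the past of $x^*$ at $i$ to its future at $i'$ gives a point whose image lies in the switch shift, so these values are equal. Thus $g_i$ depends only on the vertex of $x^*$ at time $i$. This defines $\gamma$, and the edge condition holds because $x^*$ uses every edge. A letter determines the change of state along its edges, which gives \eqref{diff}.

Let $\Sigma$ be the edge shift of the board. Then $\gamma$ gives a code $\chi:X^{(n)}\to\Sigma$, the labels and $\theta^{-1}$ give a code $\psi:\Sigma\to Y^{(n)}$, and $\psi\chi=\pi$. Suppose that $\pi x=\pi x'$ and $\gamma(x)=\gamma(x')$. By \eqref{diff}, $\chi x=\chi x'$. Fix $r$ large compared with the windows of the two codes. Let $\xi\in X$ be any point that agrees with $x$ up to time $r$. Choose $\xi'\in X$ that agrees with $x'$ from time $-r$ on and whose label contains a synchronizing word before that time. The paths $\chi\xi'$ and $\chi\xi$ share a long central block. Follow the first up to time $0$ and the second afterwards, and apply $\psi$. We get a point of $Y$ that agrees with $\pi\xi'$ up to time $r$ and with $\pi\xi$ afterwards. Because of the synchronizing word, its preimages use the edge $x'_r$ at time $r$. So every word that can follow $x_r$ can follow $x'_r$. By symmetry and follower separation, these two edges end at the same vertex. The same holds at every time in $r+n\Z$, and the graph is right-resolving, so $x=x'$.
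\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose that $Y$ is a tiling system up to powers, and take $\gamma$ from the Main Theorem and the Proposition. If $\pi x=\pi x'$ and $x,x'$ agree on a right ray, then $\gamma(x)=\gamma(x')$ by \eqref{diff}, so $x=x'$. This proves (a).

Next order each fiber by the lexicographic order of the vectors $\gamma(x)$. By \eqref{diff}, $\sigma^n$ preserves the order. If points of $Y_k$ converge to a point of $Y_k$, then any limit of their ordered fibers is a list of $k$ preimages with strictly increasing values of $\gamma$, and so is the ordered fiber of the limit. Hence if $Y_k$ is closed, the $j$th preimages of its points form a closed $\sigma^n$-invariant set. This proves necessity in (b).

For sufficiency, number the given sets over $Y_k$ by $1,\dots,k$. Only finitely many $Y_k$ are nonempty, so this numbering is a continuous function on a closed subset of $X$. Extend it to a continuous function $\lambda$ on $X$ with finitely many values, and let $f_v$ be the indicator of $\lambda=v$. We now work with $\sigma^n$ as the shift. Each $f_v$ is a region, because $f_v\circ\sigma^n-f_v$ vanishes on every fiber with more than one point. Let these regions form a single clause. The code
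\[
x\mapsto\bigl(\pi x,\ (f_v(\sigma^{in}x))_{v,i}\bigr)
\]
is one-to-one, so its image $X'$ is a shift of finite type, say $j$-step. Let $(y,g)$ be a trial. Given $i$, take the point $x$ that \eqref{trial} provides for the one switch that is on in $g_i$. Then $f_v(x)=g_i(v)$ for every $v$. If the window of the trial is long enough, the next $j$ increments of each switch also agree. So every $(j+1)$-word of $(y,g)$ occurs in $X'$, and $y\in Y$. Lemma~\ref{trials} and Theorem~B complete the proof. For a near Markov shift, choose $n$ so that $\sigma^n$ fixes the finitely many points over $\bigcup_{k\ge2}Y_k$.
\end{proof}

We end with three examples of almost finite type that are not tiling systems up to powers. Each graph below is irreducible, follower-separated, and both left- and right-resolving. Each has a loop labeled $0$ at every vertex $u$. Suppose that $\gamma$ exists, and let $\gamma_u$ be its value at the fixed point on that loop. By the Proposition the $\gamma_u$ are distinct. If a letter $a$ labels edges $u\to w$ and $u'\to w'$, then \eqref{diff}, applied to the two corresponding paths labeled $\cdots00a00\cdots$, gives
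\begin{equation}\label{par}
\gamma_u-\gamma_{u'}=\gamma_w-\gamma_{w'} .
\end{equation}

\smallskip\noindent
(4) Take two vertices $1,2$, with an edge labeled $a$ in each direction and a loop labeled $c$ at vertex $1$. This presents the sequences in $0,a,c$ with an even number of $a$'s between any two $c$'s. By \eqref{par}, $\gamma_1-\gamma_2=\gamma_2-\gamma_1$, a contradiction. So adding an idle letter to the even shift takes it out of the class.

\smallskip\noindent
(5) Take vertices $0,\dots,h$, with an edge labeled $w-u$ from $u$ to $w$ whenever $|w-u|\le1$. This presents the sequences in $-1,0,1$ whose sums over intervals lie in $[-h,h]$. For $h=1$ it is Example~(2). For $h\ge2$, \eqref{par} gives $\gamma_1-\gamma_0=\gamma_2-\gamma_1$, which is impossible for distinct vectors of zeros and ones.

\smallskip\noindent
(6) Take the vertex set $\{0,1\}^2$. For $i=1,2$, the letter $a_i$ raises the $i$th coordinate from $0$ to $1$ and $b_i$ lowers it. The letter $c$ labels a loop at every vertex except $11$. Here the two coordinates are regions that separate the points of every fiber, so the obstruction is of a different kind. By \eqref{par}, $\gamma_{11}=\gamma_{10}+\gamma_{01}-\gamma_{00}$. A long central word $z$ of $\theta(\cdots00c00\cdots)$ labels a cycle at each of the three states on the right. So its action, in the sense of Lemma~\ref{words}, has the form $(D,\alpha,\alpha)$, and these three states agree with $\alpha$ on $D$. Then so does $\gamma_{11}$, and $z$ labels a cycle at $\gamma_{11}$ as well. Insert this cycle far to the right in the path of states over $\cdots00a_1a_200\cdots$, and apply $\theta^{-1}$. We obtain a point of $Y$ containing the forbidden word $a_1a_20\cdots0c$.

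\end{document}
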